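\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\rank}{\operatorname{rank}}

\title{Density and Complexity of Graphs that Allow Two Distinct Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a graph $G$, let $q(G)$ be the least number of distinct eigenvalues of a real symmetric matrix whose nonzero off-diagonal entries are given by the edges of $G$. It is shown that every graph on $n\geq 2$ vertices with minimum degree at least $8n/9-1$ has $q(G)=2$. It is also shown that deciding whether $q(G)=2$ is complete for the existential theory of the reals. This remains true for graphs of bounded degree with at most $2n+n^{\epsilon}$ edges, and for graphs of minimum degree at least $3n/5-n^{\epsilon}$. Recognizing the zero patterns of orthogonal matrices, or of unitary matrices, is shown to be complete for the same class.
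\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph on $n$ vertices. We write $\mathcal{S}(G)$ for the set of real symmetric $n\times n$ matrices $A=[a_{i,j}]$ such that, for $i\neq j$,
\[
a_{i,j}\neq 0\iff ij\in E(G).
\]
The diagonal is free. The \emph{Inverse Eigenvalue Problem for Graphs} is the problem of describing the spectra of these matrices. One of its central parameters is $q(G)$, the least number of distinct eigenvalues of a matrix in $\mathcal{S}(G)$. If $G$ has an edge, then $q(G)\geq 2$. By shifting and scaling, equality holds if and only if $\mathcal{S}(G)$ contains an orthogonal matrix, or equivalently an orthogonal projection \cite{Ahmadi}.

The graphs with $q(G)=2$ have been studied from both ends of the density scale. Barrett, Fallat, Furst, Kenter, Nasserasr, Rooney, Tait, and van der Holst \cite{Sparsity} proved that a connected graph with $q(G)=2$ has at least $2n-4$ edges, and they found all the extremal graphs. The regular examples of degree at most four are listed in \cite{Regular}. At the dense end is the \emph{requires problem}, which asks for density conditions that force $q(G)=2$. It is shown in \cite{Bipartite} that any $\lfloor n/2\rfloor-1$ edges can be deleted from $K_n$, and conjectured that any $n-3$ edges can. The conjecture is proved there when the deleted edges form a bipartite graph.

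In this article we prove two results about the range between these extremes. The first (Theorem \ref{Requires}) is a minimum degree condition in the style of Dirac's theorem: if each vertex misses at most $n/9$ other vertices, then $q(G)=2$. The number of deleted edges may thus be quadratic in $n$, and nothing is assumed about their structure. The second (Theorem \ref{Recognition}) determines the complexity of the characterization problem. Deciding whether $q(G)=2$ is as hard as deciding whether a system of polynomial equations has a real solution. This is so just above the edge bound of \cite{Sparsity}, and also when the minimum degree is just below $3n/5$. The proof answers questions of Djokovi\'c, Severini, and Sz\"oll\H{o}si \cite{DSS} and of Hall and Severini \cite{HS} on patterns of orthogonal and unitary matrices. We do not determine the exact minimum degree threshold.

We use $\Gbar$ for the complement of $G$, and $G[T]$ for the subgraph induced by $T$. The minimum and maximum degrees are $\delta(G)$ and $\Delta(G)$. The \emph{zero pattern} of a matrix records which entries are nonzero, and its \emph{sign pattern} also records their signs. A matrix $A\in\mathcal{S}(G)$ has the \emph{Strong Spectral Property} (SSP) if no nonzero symmetric matrix that is supported on the edges of $\Gbar$ commutes with $A$ \cite{SSP}.

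We need three known results.

\begin{lemma}[\cite{Lovasz}]\label{Halving}
If $\Delta(\Gbar)\leq d$, then $G$ has an induced subgraph $H$ on at least $n/2$ vertices with $\Delta(\overline{H})\leq\lfloor d/2\rfloor$.
\end{lemma}

Indeed, the larger side of a maximum cut of $\Gbar$ induces such a subgraph.

\begin{lemma}[Remark 2.1 and the proof of Lemma 2.2, \cite{Sparsity}]\label{Candle}
For $k\geq 2$, the double-ended candle $G_k$ is a $2$-connected bipartite graph with $2k$ vertices, $4k-4$ edges, minimum degree $2$, and maximum degree at most $4$. There is an orthogonal matrix with zero diagonal in $\mathcal{S}(G_k)$.
\end{lemma}

The class $\ER$ consists of the decision problems that reduce in polynomial time to deciding the truth of an existential sentence over the ordered field $\R$. It satisfies $\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE}$.

\begin{lemma}[see \cite{Compendium,SS}]\label{Quadratic}
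It is $\ER$-complete to decide whether a system of polynomial equations of degree at most two with integer coefficients has a real solution.
\end{lemma}

\section{Projection Constructions}\label{Constructions}

In this section, we show how to extend a projection from an induced subgraph to a larger graph without changing its rank.

By a \emph{projection} we mean a real symmetric matrix $P$ with $P^2=P$. If $P$ has rank $a$, then $P=V^TV$ for an $a\times n$ matrix $V$ with $VV^T=I$. We call the columns $v_i$ of $V$ a \emph{frame} for $P$. They satisfy the same linear relations as the columns of $P$. If $P\in\mathcal{S}(G)$, then $I-P\in\mathcal{S}(G)$, and $P$ has the SSP if and only if $I-P$ does.

Let $g(P)$ be the largest $g\leq n$ such that every $g$ columns of $P$ are linearly independent. The kernel of $I-P$ consists of the vectors $V^Tz$ with $z\in\R^a$. Hence
\begin{equation}\label{Duality}
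g(I-P)\geq h\iff\text{the frame still spans $\R^a$ after any $h$ of its vectors are deleted.}
\end{equation}

For an $a\times n$ matrix $Y$ with columns $y_i$, define
\[
\Phi_G(Y)=\Big(YY^T,\ \big(\langle y_i,y_j\rangle\big)_{ij\in E(\Gbar)}\Big),
\]
where the first coordinate lies in the space of symmetric $a\times a$ matrices. The next lemma restates the transversality interpretation of the SSP from \cite{SSP} in terms of frames.

\begin{lemma}\label{Derivative}
Suppose $VV^T=I$ and $P=V^TV\in\mathcal{S}(G)$. Then $P$ has the SSP if and only if the derivative of $\Phi_G$ at $V$ is surjective.
\end{lemma}
\begin{proof}
A linear functional on the target has the form $\operatorname{tr}(KYY^T)+\operatorname{tr}(XY^TY)$ when composed with $\Phi_G$, where $K$ and $X$ are symmetric and $X$ is supported on the edges of $\Gbar$. So the derivative fails to be surjective exactly when $KV+VX=0$ for such a pair $(K,X)\neq(0,0)$.

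If $KV+VX=0$, then $K=-VXV^T$, so $X\neq 0$ and $VX=VXP$. It follows that $PX=PXP$ is symmetric, and $X$ commutes with $P$. Conversely, if $X$ commutes with $P$, then $K=-VXV^T$ satisfies $KV=-VPX=-VX$.
\end{proof}

For the rest of this section, $V(G)$ is the disjoint union of $T$ and $R$, and it is ordered with the vertices of $T$ first. For $x\in R$, let $B_x$ be the set of vertices that precede $x$ and are not adjacent to $x$.

\begin{lemma}\label{Lifting}
Let $v_i\in\R^a$, for $i\in V(G)$, be vectors such that
\begin{enumerate}
\item[(a)] for $i\neq j$, we have $\langle v_i,v_j\rangle\neq 0$ if and only if $ij\in E(G)$;
\item[(b)] the $v_i$ with $i\in T$ are a frame for a projection in $\mathcal{S}(G[T])$ with the SSP; and
\item[(c)] for each $x\in R$, the $v_i$ with $i\in B_x$ are linearly independent.
\end{enumerate}
Then some projection $P'\in\mathcal{S}(G)$ of rank $a$ has the SSP. Moreover, $P'$ can be chosen so that whenever a family of the $v_i$ is linearly independent, so are the corresponding columns of $P'$.
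\end{lemma}
\begin{proof}
Let $V$ have columns $v_i$, and for $t\in\R$ put
\[
\Psi_t(Y)=\Big(\sum_{i\in T}y_iy_i^T+t^2\sum_{x\in R}y_xy_x^T,\ \big(\langle y_i,y_j\rangle\big)_{ij\in E(\Gbar)}\Big).
\]
Then $\Psi_0(V)=(I,0)$. Divide the coordinates of $\Psi_0$ into groups. The first group is $\Phi_{G[T]}$, which depends only on the columns in $T$. It is followed by one group for each $x\in R$, consisting of the $\langle y_i,y_x\rangle$ with $i\in B_x$. This group depends only on $y_x$ and earlier columns. So the derivative of $\Psi_0$ at $V$ is block triangular. Its first diagonal block is surjective by (b) and Lemma \ref{Derivative}, and the others are surjective by (c). Thus the derivative is surjective.

By the implicit function theorem, for small $t$ there is $Y(t)$ with $\Psi_t(Y(t))=(I,0)$ and $Y(t)\to V$ as $t\to 0$. Fix $t\neq 0$ small enough that the derivative of $\Psi_t$ at $Y(t)$ is surjective, and that every nonzero inner product and every linearly independent family among the $v_i$ persists in $Y(t)$.

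Multiply the columns of $Y(t)$ indexed by $R$ by $t$, and call the result $V'$. Then $V'V'^T=I$, so $P'=V'^TV'$ is a projection of rank $a$ in $\mathcal{S}(G)$ with the stated independent columns. The maps $\Phi_G$ and $\Psi_t$ differ by invertible scalings of the variables and of the coordinates. Hence the derivative of $\Phi_G$ at $V'$ is surjective, and $P'$ has the SSP.
\end{proof}

We choose the vectors for $R$ one at a time, as Lov\'asz, Saks, and Schrijver do in \cite{LSS}. The new point is the last assertion of the next lemma: adding vertices increases $g(I-P)$.

\begin{lemma}\label{Extension}
Suppose $\Delta(\Gbar)\leq d$. Let $P\in\mathcal{S}(G[T])$ be a projection of rank $a$ with the SSP, with $g(P)\geq g$ and $g(I-P)\geq h$, where $d+1\leq g\leq a-d$. Then there is a projection $P'\in\mathcal{S}(G)$ of rank $a$ with the SSP and $g(P')\geq g$. If $g\geq 2d$, then in addition
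\[
g(I-P')\geq h+|R|-d.
\]
\end{lemma}
\begin{proof}
Start with a frame $(v_i)_{i\in T}$ for $P$. For a set $S$ of vertices whose vectors have been chosen, write $F(S)=\Span\{v_i:i\in S\}$. For each $x\in R$ in turn, consider the subspaces $F(S)$ and $v_y^{\perp}$, where $S$ is a set of earlier vertices and $y$ is an earlier vertex. There are finitely many of them. Choose $v_x\in F(B_x)^{\perp}$ outside each of these subspaces that does not contain $F(B_x)^{\perp}$.

By induction, any $g$ of the vectors are independent. Indeed, let $S$ be a set of at most $g-1$ vertices preceding $x$. Then $|S\cup B_x|\leq a-1$, so some nonzero real vector is orthogonal to $F(S\cup B_x)$. This vector lies in $F(B_x)^{\perp}$ but not in $F(S)$, and so $v_x\notin F(S)$.

Since $|B_x|\leq d\leq g-1$, condition (c) of Lemma \ref{Lifting} holds. For the same reason $v_y\notin F(B_x)$ for each earlier neighbor $y$ of $x$. Hence $F(B_x)^{\perp}\not\subseteq v_y^{\perp}$, and $\langle v_x,v_y\rangle\neq 0$. This gives condition (a), and Lemma \ref{Lifting} provides $P'$ with $g(P')\geq g$.

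Now assume $g\geq 2d$. Let $Z\subseteq V(G)$ with $|Z|\leq h+|R|-d$, and put $S=V(G)\setminus Z$. By \eqref{Duality} and the last part of Lemma \ref{Lifting}, it is enough to show that $F(S)=\R^a$. Suppose instead that $z\neq 0$ is orthogonal to $F(S)$.

Call $x\in S\cap R$ \emph{idle} if $v_x\in F(S_x)$, where $S_x$ is the set of vertices of $S$ preceding $x$. If $x$ is idle, then the choice of $v_x$ gives $F(B_x)^{\perp}\subseteq F(S_x)\subseteq z^{\perp}$. Thus $z\in F(B_x)$. If $x$ and $x'$ are both idle, then the vectors indexed by $B_x\cup B_{x'}$ are independent, because $|B_x\cup B_{x'}|\leq 2d\leq g$. So the expansions of $z$ over $B_x$ and over $B_{x'}$ coincide. A vertex with a nonzero coefficient in this common expansion is a non-neighbor of every idle vertex. Therefore at most $d$ vertices are idle.

Since $F(S\cap T)\neq\R^a$, the equivalence \eqref{Duality} gives $|Z\cap T|>h$ and $\dim F(S\cap T)\geq a-(|Z\cap T|-h)$. Each vertex of $S\cap R$ that is not idle raises the dimension by one. Hence
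\[
\dim F(S)\geq a-|Z\cap T|+h+|R|-|Z\cap R|-d\geq a,
\]
a contradiction.
\end{proof}

\section{The $q(G)=2$ Requires Problem}\label{RequiresSection}

The following theorem shows that a large minimum degree forces two eigenvalues, with a wide choice of multiplicities.

\begin{theorem}\label{Requires}
Let $d\geq 1$ be an integer, and let $G$ be a graph on $n\geq 9d$ vertices with $\Delta(\Gbar)\leq d$. For every integer $k$ with $3d\leq k\leq n-3d$, there is a matrix in $\mathcal{S}(G)$ with the SSP that has exactly two distinct eigenvalues, of multiplicities $k$ and $n-k$. In particular, every graph on $n\geq 2$ vertices with
\[
\delta(G)\geq\frac{8n}{9}-1
\]
has $q(G)=2$.
\end{theorem}

The proof grows a projection from a clique on four vertices. At each stage we apply Lemma \ref{Extension} and then exchange $P$ and $I-P$. The independence gained by $I-P$ in one stage lets the next stage handle twice as many non-neighbors per vertex. Lemma \ref{Growth} carries out this induction.

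\begin{lemma}\label{Growth}
Let $d$ and $G$ be as in Theorem \ref{Requires}, and let $3d\leq l\leq n-3d$. There is a set $U$ of $3d+l$ vertices and a projection $P\in\mathcal{S}(G[U])$ of rank $3d$ with the SSP such that
\[
g(P)\geq 2d\quad\text{and}\quad g(I-P)\geq l-d-\lfloor d/2\rfloor.
\]
\end{lemma}
\begin{proof}
We use induction on $d$. Put $d'=\lfloor d/2\rfloor$, and let $H$ be the subgraph given by Lemma \ref{Halving}. It has $n'\geq 9d/2$ vertices, and $\Delta(\overline{H})\leq d'$.
\vskip.3\baselineskip
\noindent\emph{Case 1:} $d=1$.
\vskip.3\baselineskip
Here $H$ is complete. Let $T$ consist of four of its vertices, and let $P_0=I-J/4$, where $J$ is the all-ones matrix. This projection has rank $3$, with $g(P_0)=3$ and $g(I-P_0)=1$. It has the SSP because $G[T]$ is complete. Let $R$ be any $l-1$ further vertices of $G$, and let $U=T\cup R$. Applying Lemma \ref{Extension} to $G[U]$ with $g=2$ and $h=1$ gives $P$ with $g(P)\geq 2$ and $g(I-P)\geq l-1$.
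\vskip.3\baselineskip
\noindent\emph{Case 2:} $d\geq 2$.
\vskip.3\baselineskip
We have $n'\geq 9d'$ and $3d'\leq 3d\leq n'-3d'$. So the induction hypothesis applies to $H$, with $d'$ in place of $d$ and $3d$ in place of $l$. It gives a set $T$ of $3d'+3d$ vertices and a projection $P_1\in\mathcal{S}(G[T])$ of rank $3d'$ with the SSP. Then $P_0=I-P_1$ has rank $3d$, and
\[
g(P_0)\geq 3d-d'-\lfloor d'/2\rfloor\geq 2d,\qquad g(I-P_0)\geq 2d'.
\]
Let $R$ be any $l-3d'$ further vertices of $G$, and let $U=T\cup R$. Applying Lemma \ref{Extension} to $G[U]$ with $g=2d$ and $h=2d'$ gives $P$ with $g(P)\geq 2d$ and
\[
g(I-P)\geq 2d'+(l-3d')-d=l-d-d'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Requires}]
Apply Lemma \ref{Growth} with $l=n-k$. The projection $I-P\in\mathcal{S}(G[U])$ has rank $l\geq 3d$, and $g(I-P)\geq 2d-\lfloor d/2\rfloor\geq d+1$. By Lemma \ref{Extension} with $T=U$ and $g=d+1$, there is a projection of rank $n-k$ in $\mathcal{S}(G)$ with the SSP.

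If $\delta(G)\geq 8n/9-1$, then $\Delta(\Gbar)\leq\lfloor n/9\rfloor$. For $n\geq 9$ we take $d=\lfloor n/9\rfloor$. For $2\leq n<9$ the graph is complete, and $J\in\mathcal{S}(G)$ has two distinct eigenvalues.
\end{proof}

\begin{remark}
The range of $k$ in Theorem \ref{Requires} is best possible up to the factor $3$. Suppose $G$ is connected and $\Gbar$ contains $K_{d+1}$. The frame of any projection in $\mathcal{S}(G)$ then contains $d+1$ pairwise orthogonal nonzero vectors. So both multiplicities are at least $d+1$.
\end{remark}

The necessary conditions for $q(G)=2$ used in \cite{Sparsity} concern independent sets and common neighbors. They might suggest that a minimum degree slightly above $n/2$ is enough. The next lemma gives an obstruction that survives at higher degrees.

\begin{lemma}\label{FiveParts}
Let $V_0,\ldots,V_4$ partition $V(G)$, and suppose that no edge joins $V_i$ to $V_j$ for $(i,j)=(0,3)$, $(1,3)$, $(1,4)$, or $(2,4)$. If $Q\in\mathcal{S}(G)$ is orthogonal, with blocks $Q_{ij}$, then $Q_{10}Q_{02}Q_{23}=0$.
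\end{lemma}
\begin{proof}
The $(1,4)$ and $(0,3)$ blocks of the equation $Q^2=I$ are
\[
Q_{10}Q_{04}=0\quad\text{and}\quad Q_{02}Q_{23}+Q_{04}Q_{43}=0.
\]
Multiply the second equation on the left by $Q_{10}$.
\end{proof}

\begin{corollary}\label{ThreeFifths}
For every $m\geq 1$, there is a graph $G$ on $n=5m$ vertices with $\delta(G)=3n/5-1$ and $q(G)>2$.
\end{corollary}
\begin{proof}
Let each $V_i$ be a clique of order $m$, and join $V_i$ completely to $V_{i+1}$, with indices modulo $5$. Add one edge between $V_0$ and $V_2$. For every $Q\in\mathcal{S}(G)$, the block $Q_{02}$ has exactly one nonzero entry, while $Q_{10}$ and $Q_{23}$ have no zero entries. So $Q_{10}Q_{02}Q_{23}\neq 0$.
\end{proof}

For $m\geq 2$ these graphs have independence number $2$, and any two vertices have at least $m$ common neighbors.

\section{The $q(G)=2$ Recognition Problem}\label{RecognitionSection}

We now consider graphs below the threshold of Theorem \ref{Requires}.

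\begin{theorem}\label{Recognition}
There is a constant $D$ such that, for each fixed $0<\epsilon<1$, deciding whether an $n$-vertex graph $G$ has $q(G)=2$ is $\ER$-complete on each of the following classes:
\begin{enumerate}
\item[(a)] connected bipartite graphs with $\Delta(G)\leq D$ and $|E(G)|\leq 2n+n^{\epsilon}$;
\item[(b)] graphs with $\delta(G)\geq 3n/5-n^{\epsilon}$.
\end{enumerate}
\end{theorem}

The problem is in $\ER$, since it asks for $A\in\mathcal{S}(G)$ with $A^2=I$. For hardness, Lemma \ref{NormalForm} puts a polynomial system into a standard form. Lemma \ref{Pattern} encodes that system in the orthogonality of the rows of a rectangular pattern, and Lemma \ref{Square} completes the pattern to a square one. We then treat (a) and (b) separately.

\begin{lemma}\label{NormalForm}
From a system $\Sigma_0$ as in Lemma \ref{Quadratic}, one can compute in polynomial time a system $\Sigma$ of equations of the forms
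\[
x=1,\qquad x=y,\qquad xy=z,\qquad x+y=z,
\]
in which each equation has distinct variables and each variable occurs at most three times. If $\Sigma_0$ has a real solution, then $\Sigma$ has a positive solution. If $\Sigma$ has a real solution, then so does $\Sigma_0$.
\end{lemma}
\begin{proof}
Replace each variable by the difference of two new variables. Expand, move negative terms across, and add $1$ to both sides. Each equation now equates two nonzero polynomials with nonnegative integer coefficients. Evaluate these polynomials from $1$ and the variables by additions and multiplications, building the coefficients by repeated doubling. Introduce a variable for each intermediate result, and equate the two outputs of each equation. All intermediate results are positive when the inputs are positive, and every real number is a difference of two positive numbers. Finally, give each occurrence of a variable its own copy, and connect the copies in a chain of equations $x=y$.
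\end{proof}

A column of a pattern is \emph{private} to a row if that row contains its only nonzero entry. The \emph{bipartite graph} of a pattern joins a row to a column when the corresponding entry is nonzero.

\begin{lemma}\label{Pattern}
From a system $\Sigma$ as in Lemma \ref{NormalForm}, one can compute in polynomial time a sign pattern $\mathcal{M}$, whose rows are divided into two classes $\mathcal{B}$ and $\mathcal{C}$, with the following properties.
\begin{enumerate}
\item[(a)] The bipartite graph of $\mathcal{M}$ is connected, and its degrees are bounded by an absolute constant. Each row has exactly one private column, and there are at least three other columns.
\item[(b)] If $\Sigma$ has a positive solution, then some matrix with sign pattern $\mathcal{M}$ has pairwise orthogonal rows.
\item[(c)] If some real matrix with the zero pattern of $\mathcal{M}$ has each row in $\mathcal{B}$ orthogonal to each row in $\mathcal{C}$, then $\Sigma$ has a real solution.
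\end{enumerate}
\end{lemma}
\begin{proof}
For each variable $x$, take two columns $x_0,x_1$ and two rows $\alpha_x,\beta_x\in\mathcal{C}$ with support $\{x_0,x_1\}$. For each equation, take new rows in $\mathcal{C}$, called \emph{links}, and new rows in $\mathcal{B}$, called \emph{tests}, as in the following table.
\[
\begin{array}{l|l|l}
\text{Equation}&\text{Supports of the links}&\text{Tests}\\ \hline
x=1&\text{none}&[\alpha_x,\beta_x]\\
x=y&\{x_0,y_0\},\ \{x_1,y_1\}&[\alpha_x,\alpha_y],\ [\beta_x,\beta_y]\\
xy=z&\{z_0,x_0\},\ \{x_1,y_0\},\ \{y_1,z_1\}&[\alpha_x,\alpha_y,\alpha_z],\ [\beta_x,\beta_y,\beta_z]\\
x+y=z&\{z_0,x_0\},\ \{z_0,y_0\},\ \{x_1,y_1,z_1\}&[\alpha_x,\alpha_z],\ [\alpha_y,\alpha_z],\ [\beta_x,\beta_y,\beta_z]
\end{array}
\]
The support of a test is the union of the supports of the rows in its bracket. We say that the test is \emph{tied} to those rows, and also to each link of its equation with which it shares at least two columns.

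Suppose first that a matrix with these supports has all tied pairs orthogonal. The rows $\alpha_x$ and $\beta_x$ determine nonzero numbers $\gamma_x$ and $\hat x$ such that a test $p$ satisfies
\[
p(x_1)=\gamma_x\,p(x_0)\ \text{ if it is tied to }\alpha_x,\qquad
p(x_1)=\hat x\gamma_x\,p(x_0)\ \text{ if it is tied to }\beta_x.
\]
We check that the numbers $\hat x$ solve $\Sigma$. This is immediate for an equation $x=1$.
\begin{itemize}
\item For $x=y$, the links impose relations $p(y_0)=\lambda p(x_0)$ and $p(y_1)=\mu p(x_1)$. The two tests give $\lambda\gamma_y=\mu\gamma_x$ and $\lambda\gamma_y\hat y=\mu\gamma_x\hat x$. So $\hat x=\hat y$.
\item For $xy=z$, the links impose $p(x_0)=\lambda p(z_0)$, $p(y_0)=\mu p(x_1)$, and $p(z_1)=\nu p(y_1)$. The tests give $\gamma_z=\lambda\mu\nu\gamma_x\gamma_y$ and $\gamma_z\hat z=\lambda\mu\nu\gamma_x\gamma_y\hat x\hat y$. So $\hat z=\hat x\hat y$.
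\item For $x+y=z$, the links impose $p(x_0)=\lambda p(z_0)$, $p(y_0)=\mu p(z_0)$, and $p(z_1)=\lambda'p(x_1)+\mu'p(y_1)$. The first two tests give $\gamma_z=\lambda\lambda'\gamma_x=\mu\mu'\gamma_y$. The third then gives $\hat z=\hat x+\hat y$.
\end{itemize}

Conversely, suppose $\Sigma$ has a positive solution. Put $\alpha_x=(1,-1)$ and $\beta_x=(x,-1)$ on their supports, and let each link be $(1,-1)$ or $(1,1,-1)$. A test tied to some $\alpha$-row has all entries $1$ on its support. The remaining test of $xy=z$ has entries $(1,x,x,z,1,z)$ on $(x_0,x_1,y_0,y_1,z_0,z_1)$. Every other test has entries $(1,w)$ on $(w_0,w_1)$ for each of its variables $w$. All tied pairs are now orthogonal. The signs of the entries do not depend on the solution, and we use them for $\mathcal{M}$.

To deal with the other pairs of rows, we use a device of Hall and Severini \cite{HS}. Order the rows. For each pair that is not tied, and that either shares a column or is consecutive in the order, append two columns supported on that pair. Their signs are $(+,+)$ in the first row and $(+,-)$ in the second. If the two rows had inner product $c$, then the entries $(1,1)$ and $(L,-L-c)$ with $L>|c|$ make them orthogonal, and no other inner product changes. Finally, append a positive private column for each row. This proves (b).

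A tied pair shares none of the new columns, and it consists of one row from each class. So (c) follows from the first part of the proof. Before the new columns were added, each row had at most six nonzero entries and each column had boundedly many. Each row therefore receives boundedly many new columns. Consecutive rows share a column, so the bipartite graph is connected. The rows $\alpha_x$ and $\beta_x$ share four columns, and (a) follows.
\end{proof}

\begin{lemma}\label{Square}
From $\mathcal{M}$ one can compute in polynomial time a symmetric sign pattern
\[
\mathcal{W}=\begin{bmatrix}0&\mathcal{M}\\ \mathcal{M}^T&\mathcal{N}\end{bmatrix}
\]
whose bipartite graph is connected and has bounded degree, with the following property. If $\Sigma$ has a positive solution, then there is a matrix $M$ with orthonormal rows and columns of length less than $1$ for which
\[
W=\begin{bmatrix}0&M\\ M^T&I-M^TM\end{bmatrix}
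\]
is an orthogonal matrix with sign pattern $\mathcal{W}$.
\end{lemma}
\begin{proof}
Let $\mathcal{N}$ have positive diagonal. For $j\neq k$, its $(j,k)$ entry is zero if no row of $\mathcal{M}$ is nonzero in both columns $j$ and $k$. Otherwise it is the negative of the product of these two entries in the first such row. The degrees are bounded. The bipartite graph of $\mathcal{W}$ is covered by two copies of that of $\mathcal{M}$, which are joined through the diagonal of $\mathcal{N}$. So it is connected.

Take a matrix from Lemma \ref{Pattern}(b) and a small $\eta>0$. Multiply its $i$th row by $\eta^i$, and then reset the private entry to the positive value that gives the row length $1$. The resulting matrix $M$ has orthonormal rows. When $\eta$ is small, its columns have length less than $1$, and each off-diagonal entry of $M^TM$ has the sign of the contribution from the first row that contributes to it. So $W$ has sign pattern $\mathcal{W}$. Finally, $MM^T=I$ implies $W^2=I$.
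\end{proof}

\begin{proof}[Proof of Theorem \ref{Recognition}(a)]
Let $H$ be the bipartite graph of $\mathcal{W}$. Let $X$ be the set of vertices of $H$ that come from the first block row of $\mathcal{W}$, and let $v$ be a vertex that comes from the first block column. The set $X\cup\{v\}$ is independent. Take an integer $k\geq(2|E(H)|)^{1/\epsilon}$ of polynomial size, and a vertex $u$ of degree $2$ in the candle $G_k$. Form $G$ from $H-v$ and $G_k-u$ by joining each neighbor of $v$ to both neighbors of $u$. Then $G$ is connected and bipartite, its degrees are bounded by an absolute constant, and
\[
n=|V(H)|+2k-2,\qquad |E(G)|=|E(H)|+\deg_H(v)+4k-6\leq 2n+n^{\epsilon}.
\]

Suppose $q(G)=2$, and let $Q\in\mathcal{S}(G)$ be orthogonal. The set $X$ is independent, and its vertices have the same neighbors in $G$ as in $H$. So the submatrix of $Q$ with rows $X$ and columns indexed by the neighbors of $X$ has the zero pattern of $\mathcal{M}$, and its rows are pairwise orthogonal. By Lemma \ref{Pattern}(c), the system $\Sigma$ has a real solution.

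Suppose $\Sigma$ has a positive solution. Then $\left[\begin{smallmatrix}0&W\\ W&0\end{smallmatrix}\right]$ is an orthogonal matrix with zero diagonal in $\mathcal{S}(H)$, and Lemma \ref{Candle} gives one in $\mathcal{S}(G_k)$. With $v$ last and $u$ first, write these two matrices as
\[
\begin{bmatrix}A&a\\ a^T&0\end{bmatrix}\quad\text{and}\quad\begin{bmatrix}0&b^T\\ b&B\end{bmatrix}.
\]
Here $a$ and $b$ are unit vectors with $Aa=0$, $Bb=0$, $A^2+aa^T=I$, and $B^2+bb^T=I$. It follows that
\[
\begin{bmatrix}A&ab^T\\ ba^T&B\end{bmatrix}
\]
is an orthogonal matrix in $\mathcal{S}(G)$; this gluing is used by Bailey and Craigen \cite{BC}. By Lemma \ref{NormalForm}, we conclude that $q(G)=2$ if and only if $\Sigma_0$ has a real solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Recognition}(b)]
Let $S$ be the set of columns of $\mathcal{M}$, and take an integer $m\geq(3|S|+3)^{1/\epsilon}$ of polynomial size. We define $G$ on five parts $V_0,\ldots,V_4$, with indices modulo $5$. Each $V_i$ contains a set $U_i$ of $m$ vertices. In addition,
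\begin{itemize}
\item $V_0$ contains a vertex $s_0$, and $V_2$ contains a vertex $s_2$, for each $s\in S$;
\item $V_1$ contains a set $T_b$ of three vertices for each row $b\in\mathcal{B}$;
\item $V_3$ contains a set $T_c$ of three vertices for each row $c\in\mathcal{C}$.
\end{itemize}
Join each vertex of $V_i$ to all other vertices of $U_{i-1}\cup U_i\cup U_{i+1}$. Join $s_0$ to $s_2$ for each $s\in S$. Join all of $T_b$ to $s_0$ when $s$ is in the support of $b$, and all of $T_c$ to $s_2$ when $s$ is in the support of $c$. There are no other edges. Since $n\leq 5m+5|S|$, we have $\delta(G)\geq 3m-1\geq 3n/5-n^{\epsilon}$.

Suppose $Q=[q_{i,j}]\in\mathcal{S}(G)$ is orthogonal. Choose a vertex $t(r)\in T_r$ for each row $r$ of $\mathcal{M}$. Lemma \ref{FiveParts} applies to $G$, and gives
\[
\sum_{s\in S}q_{t(b),s_0}\,q_{s_0,s_2}\,q_{s_2,t(c)}=0\qquad(b\in\mathcal{B},\ c\in\mathcal{C}).
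\]
The vectors $(q_{t(b),s_0}q_{s_0,s_2})_{s\in S}$ and $(q_{s_2,t(c)})_{s\in S}$ have the supports of $b$ and $c$. By Lemma \ref{Pattern}(c), the system $\Sigma$ has a real solution.

Now suppose $\Sigma$ has a positive solution, and take $M$ from Lemma \ref{Square}. The kernel of $M$ has dimension at least $3$ by Lemma \ref{Pattern}(a). No coordinate vanishes on the whole kernel, because the columns of $M$ have length less than $1$. So a generic orthonormal basis of the kernel has no zero entries. Append such a basis to the rows of $M$ to obtain an orthogonal matrix $O$. Then
\[
Q_0=\frac{1}{\sqrt2}\begin{bmatrix}0&I&O^T&0\\ I&0&0&O^T\\ O&0&0&-I\\ 0&O&-I&0\end{bmatrix}
\]
is symmetric and orthogonal. Index its first block by the vertices $s_0$, and its second by the vertices $s_2$. Each row $r$ of $O$ gives an index $r'$ in the third block and an index $r''$ in the fourth. We assign these indices to distinct vertices of $G$, placing $(r',r'')$ in
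\begin{itemize}
\item $T_r\times U_1$ if $r\in\mathcal{B}$;
\item $U_4\times T_r$ if $r\in\mathcal{C}$;
\item $U_0\times U_1$, $U_1\times U_2$, or $U_4\times U_3$ if $r$ is an appended row, using each choice at least once.
\end{itemize}
Next, add direct summands $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ on disjoint pairs of unused vertices. Pair the two unused vertices of each $T_b$ with a vertex of $U_0$ and a vertex of $U_2$. Pair those of each $T_c$ with a vertex of $U_2$ and a vertex of $U_3$. For each $i$, pair a vertex of $U_i$ with a vertex of $U_{i+1}$. At most $|S|+2<m$ vertices of each $U_i$ have now been used. Put a summand $[1]$ on each remaining vertex, and call the resulting symmetric orthogonal matrix $Q_1$.

Call the sets $U_i$, the sets $T_r$, and the singletons $\{s_0\}$ and $\{s_2\}$ \emph{cells}. Two cells are either completely joined in $G$ or have no edge between them. By construction, the block of $Q_1$ between two cells is nonzero exactly when they are joined. The diagonal block on each independent set $T_r$ is zero. The diagonal block on each clique $U_i$ is not scalar, since its diagonal contains both $0$ and $1$.

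Conjugate $Q_1$ by a direct sum of special orthogonal matrices, one for each cell. Zero blocks remain zero. An entry of a nonzero off-diagonal block, or an off-diagonal entry of a non-scalar diagonal block, is an analytic function on this connected group and is not identically zero. For a generic choice all these entries are nonzero, and we obtain an orthogonal matrix in $\mathcal{S}(G)$. Hence $q(G)=2$ if and only if $\Sigma_0$ has a real solution.
\end{proof}

\section{Patterns of Orthogonal Matrices}

The problem of characterizing the zero patterns of orthogonal matrices, not necessarily symmetric, goes back to Fiedler; see \cite{SeSz} for its history. Combinatorial necessary conditions are studied in \cite{BBS,SeSz}. Hall and Severini \cite{HS} showed that the answer is different over the rational, real, and complex numbers. The complexity of recognizing these patterns is Problem 20 of \cite{DSS} in the real case. The complex case is asked in \cite{HS}, where membership in $\ER$ is credited to Aaronson. Section \ref{RecognitionSection} settles both questions.

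\begin{corollary}\label{Fiedler}
Each of the following problems is $\ER$-complete, even for patterns with a bounded number of nonzero entries in each row and column:
\begin{enumerate}
\item[(a)] deciding whether a zero pattern is that of a real orthogonal matrix;
\item[(b)] deciding whether a sign pattern is that of a real orthogonal matrix;
\item[(c)] deciding whether a zero pattern is that of a unitary matrix.
\end{enumerate}
\end{corollary}
\begin{proof}
Membership in $\ER$ is clear. If $\Sigma$ has a positive solution, then $\mathcal{W}$ is the sign pattern of an orthogonal matrix. If an orthogonal matrix has the zero pattern of $\mathcal{W}$, then Lemma \ref{Pattern}(c) applies to its first block row. This proves (a) and (b).

For (c), the argument of Lemma \ref{Pattern} remains valid for the Hermitian inner product, but it yields a complex solution of $\Sigma$. We force this solution to be real. For each variable $x$ of $\Sigma$, add variables $y,w$ and the equations $xy=w$ and $w=1$. Add rows $\alpha'_x$ and $\beta'_x$ with support $\{x_0,x_1\}$, tied to $\alpha_x$ and $\beta_x$ respectively. Add the links and tests of an equation $x=y$, using $\alpha'_x,\beta'_x$ in place of $\alpha_x,\beta_x$. Then append columns as before.

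A test tied to $\alpha'_x$ has $p(x_1)/p(x_0)=-1/\overline{\gamma_x}$. A test tied to $\beta'_x$ has $p(x_1)/p(x_0)=-1/\overline{\hat x\gamma_x}$. So the new tests give $\hat y=1/\overline{\hat x}$. Together with $\hat x\hat y=1$, this shows that $\hat x$ is real.

Conversely, given a positive solution, put $y=1/x$, $\alpha'_x=(1,1)$, and $\beta'_x=(1,x)$. Take the new links to be $(1,-1)$ on $\{x_0,y_0\}$ and $(1,1)$ on $\{x_1,y_1\}$. Take the new tests to be $(1,-1,1,1)$ and $(1,-y,1,y)$ on $(x_0,x_1,y_0,y_1)$. All tied pairs are orthogonal, and Lemma \ref{Square} completes the construction as before.
\end{proof}

The encoding of arithmetic by incidences in Lemma \ref{Pattern} is in the tradition of von Staudt and Mn\"ev \cite{Mnev}. Each variable is represented locally, by a cross-ratio on two columns, and this keeps the degrees bounded.

Theorem \ref{Requires} is related to earlier work on orthogonal representations. If $\Delta(\Gbar)\leq d$ with $d\geq 1$, the connectivity theorem of Lov\'asz, Saks, and Schrijver \cite{LSS} gives a positive semidefinite matrix of rank at most $2d$ in $\mathcal{S}(G)$. Hall \cite{Hall} has lowered this to $d+1$. He also uses independence of the earlier non-neighbors to obtain the Strong Arnold Property, much as we do for the SSP in Lemma \ref{Lifting}. These results do not control the nonzero eigenvalues. Theorem \ref{Requires} shows that when $n\geq 9d$, all of them can be made equal at rank $3d$. In the language of \cite{FG}, the graph is a tight frame graph in $\R^{3d}$.

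\section{Conclusion and Future Directions}

Theorem \ref{Recognition} limits what a characterization of the graphs with $q(G)=2$ could look like. Unless $\mathrm{NP}=\mathrm{coNP}$, no family of obstructions that can be verified in polynomial time accounts for all graphs with $q(G)>2$. Unless $\mathrm{NP}=\ER$, no family of constructions that can be verified in polynomial time accounts for all graphs with $q(G)=2$. Both statements hold for graphs with $2n+n^{\epsilon}$ edges, although the graphs with $2n-4$ edges are completely classified in \cite{Sparsity}. It would be interesting to know whether the problem is in $\mathrm{P}$ for graphs with $2n+k$ edges when $k$ is fixed, and to find the least degree bound for which it is hard.

Let $c$ be the infimum of the numbers $c'$ such that every sufficiently large graph with $\delta(G)\geq c'n$ has $q(G)=2$. Theorem \ref{Requires} and Corollary \ref{ThreeFifths} give
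\[
\frac35\leq c\leq\frac89.
\]
What is the value of $c$, and is the recognition problem $\ER$-complete at every relative minimum degree below it? The graphs in Corollary \ref{ThreeFifths} have connectivity only $2n/5$. Does every graph with connectivity greater than $n/2$ have $q(G)=2$? A positive answer would give $c\leq 3/4$.

\end{document}
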